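\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\OP}{\operatorname}
\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Invariant word norms on hyperbolic groups]{Coarse classification of invariant word norms on torsion-free hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic groups, Artin groups, bi-invariant norm, Aut-invariant norm, coarse groups}

\begin{abstract}
We prove that any two torsion-free non-elementary hyperbolic groups, with their bi-invariant word norms, are related by a bi-Lipschitz bijection which is multiplicative up to a bounded error. The same holds for $\OP{Aut}$-invariant word norms if the outer automorphism groups are finite. More generally, a non-elementary torsion-free relatively hyperbolic group is isomorphic in this sense to the free product of its peripheral subgroups and $F_2$. We also show that an irreducible non-cyclic right angled Artin group with the $\OP{Aut}$-invariant word norm absorbs a free factor $F_2$.
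\end{abstract}

\maketitle

Let $G$ be a finitely generated group and let $\OP{Inn}(G)\leqslant H\leqslant \OP{Aut}(G)$. The $H$-orbits of finitely many generators define the $H$-invariant word norm on $G$. The two extreme cases are the bi-invariant word norm and the $\OP{Aut}$-invariant word norm.

Much of what is known about these norms consists of lower bounds obtained from quasimorphisms. Marcinkowski \cite{mar} determined the right angled Artin and Coxeter groups whose $\OP{Aut}$-invariant norm is unbounded. Undistorted elements and quasi-isometric copies of $\B Z^n$ were found in many groups \cite{bgkm,bm}, and non-elementary hyperbolic groups carry many $\OP{Aut}$-invariant quasimorphisms \cite{ffw}. In this paper we address the classification problem: when do two groups with invariant word norms have the same large scale geometry?

For an invariant norm, multiplication is a Lipschitz map, so it is part of the large scale structure. A \textbf{coarse isomorphism} is a bi-Lipschitz bijection $f\colon G\to G'$ such that
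$$
\sup_{g,h\in G}|f(gh)^{-1}f(g)f(h)|<\infty .
$$
Such a map is a quasi-isometry, and it is an isomorphism of coarse groups in the sense of Leitner and Vigolo \cite{lv}.

Let us look at some examples. The bi-invariant norm is unbounded on $\B Z$ and bounded on the infinite dihedral group, so commensurable groups need not be coarsely isomorphic. On the other hand, Hartnick and Schweitzer \cite{hs} constructed many exotic self-maps of free groups, by substituting subwords and by permuting exponents. To our knowledge it was not known whether $F_2$ and $F_3$ are coarsely isomorphic. We show that they are, and that the same class contains all hyperbolic surface groups, the fundamental groups of closed negatively curved manifolds of all dimensions, and groups with property (T).

\begin{theorem}\label{t:main}
All torsion-free non-elementary hyperbolic groups, equipped with bi-invariant word norms, are coarsely isomorphic. If such a group has finite outer automorphism group, then its $\OP{Aut}$-invariant word norm belongs to the same class.
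\end{theorem}

Thus torsion-free hyperbolic groups have exactly three bi-invariant geometries, represented by the trivial group, $\B Z$ and $F_2$. A coarse isomorphism induces a bi-Lipschitz group isomorphism of asymptotic cones. Hence the cones of all groups in Theorem \ref{t:main} are the cones of the free group, which are studied in \cite{kln}. A coarse isomorphism also sends commutators close to commutators. Hence the perfect groups in Theorem \ref{t:main} are all quasi-isometric with respect to commutator length, the metric considered in \cite{cz}.

Theorem \ref{t:main} is a special case of Theorem \ref{t:main2}, which treats relatively hyperbolic groups. For instance, every hyperbolic knot group is coarsely isomorphic to the right angled Artin group $\B Z^2\ast F_2$. Without any assumption on outer automorphisms we prove the following. The free product carries the norm generated by the norms of its factors.

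\begin{theorem}\label{t:aut}
Let $G$ be a right angled Artin group which is neither cyclic nor a direct product, or a torsion-free non-elementary hyperbolic group. Equip $G$ with the $\OP{Aut}$-invariant word norm and $F_2$ with the bi-invariant word norm. Then $G$ is coarsely isomorphic to $G\ast F_2$.
\end{theorem}

The proofs go as follows. Balls of an invariant norm are infinite, so one can store any finite amount of information in a syllable of a free product while moving it a bounded distance. We use this to remove constraints from languages of normal forms. Next we place markers along geodesics, so that the markers on the sides of any triangle match exactly, with boundedly many exceptions. One orbit of markers is enough to split off a free factor. Finitely many orbits cut every element into peripheral pieces, and the free factor is used to make these pieces independent.

Several ingredients have well-known relatives. Maps defined syllable by syllable appear in \cite{rolli,hs}. Markers and recoding come from symbolic dynamics \cite{lm}. Lemma \ref{l:saturation} is a saturation argument of the kind used in \cite{ls}, and it plays the role of the modified projections of \cite{bbfs}. Paths which match exactly along triangles go back to Rips and Sela \cite{rs}, and were constructed for residually finite hyperbolic groups in \cite{psz}. We do not use residual finiteness.

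\section{Invariant word norms and coarse homomorphisms}

In this paper a \textbf{normed group} is a countable group without elements of order two, together with the word norm $|\mathord{\cdot}|$ of a symmetric conjugation-invariant generating set. Elements of this set are called \textbf{generators}. A free product of normed groups is normed by the conjugates of the generators of its factors. Finitely generated free groups carry the bi-invariant word norm unless stated otherwise.

The metric $|g^{-1}h|$ is bi-invariant. Thus moving one factor of a product by a distance $C$ moves the product by the same distance. We write $g\approx h$ if $|g^{-1}h|$ is bounded by a constant which does not depend on the elements under consideration.

A map $f\colon G\to T$ of normed groups is a \textbf{coarse homomorphism} if $f(gh)\approx f(g)f(h)$ and $f$ is bounded on generators. Given the first condition, it suffices to check the second on one generator from each conjugacy class. In particular, the second condition is automatic for bi-invariant word norms. Coarse homomorphisms are Lipschitz, and they are closed under composition and under bounded perturbation.

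A map is \textbf{odd} if $f(g^{-1})=f(g)^{-1}$. As there are no elements of order two, every coarse homomorphism is at a bounded distance from an odd one.

Let $M\subseteq G$ and $M'\subseteq G'$ be symmetric subsets of normed groups. We write
$$
M\simeq M'
$$
if there is an odd bijection $M\to M'$ which extends to a coarse homomorphism $G\to G'$ and whose inverse extends to a coarse homomorphism $G'\to G$. This is an equivalence relation. If $G\simeq G'$, then $G$ and $G'$ are coarsely isomorphic.

\begin{lemma}\label{l:hotel}
Let $S,S'$ be countable sets and let $R\subseteq S\times S'$. Suppose that every element of either set is related to infinitely many elements of the other. Then $R$ contains the graph of a bijection. If $S$ and $S'$ carry fixed point free involutions preserving $R$, the bijection can be chosen equivariant.
\end{lemma}

\begin{proof}
Enumerate both sets. Alternating between them, match the first unmatched element with an unmatched element related to it. In the equivariant case, match their images under the involutions at the same time.
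\end{proof}

\section{Free products}

Let $G$ and $E$ be normed groups and let $A\subseteq G-\{1\}$ be symmetric. By $A\ast E$ we denote the set of elements of $G\ast E$ whose normal form has all its $G$-syllables in $A$. A map $f$ from $A\ast E$ to a normed group has the \textbf{splitting property} if $f(uv)\approx f(u)f(v)$ whenever the normal form of $uv$ is the concatenation of the normal forms of $u$ and $v$.

\begin{lemma}\label{l:extend}
Let $f\colon A\ast E\to T$ be an odd map with the splitting property. Suppose that $f|_A$ and $f|_E$ are at a bounded distance from restrictions of coarse homomorphisms $G\to T$ and $E\to T$. Then $f$ extends to a coarse homomorphism $G\ast E\to T$.
\end{lemma}

\begin{proof}
Extend $f|_A$ to an odd coarse homomorphism on $G$. Write $w\in G\ast E$ as $w_0g_1w_1\ldots g_nw_n$, where the $g_i$ are the syllables lying in $G-A$, and put
$$
f(w)=f(w_0)f(g_1)f(w_1)\ldots f(g_n)f(w_n).
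$$
The extension is odd and has the splitting property. Given $g,h\in G\ast E$, there are concatenations of normal forms $g=upc$, $h=c^{-1}qv$ and $gh=u(pq)v$, where $p,q$ are possibly trivial elements of one factor. Hence
$$
f(g)f(h)\approx f(u)f(p)f(q)f(v)\approx f(gh).
$$
Finally, every generator is conjugate to a generator of a factor.
\end{proof}

In particular, $G\simeq G'$ implies $G\ast E\simeq G'\ast E$: apply the bijection to each $G$-syllable.

From now on
$$
Q=\langle e_1,e_2~|~e_1^3,e_2^3\rangle
$$
with the bi-invariant word norm, and $Q^\circ=Q-\{1\}$. Balls of radius one in $Q$ are infinite. By Lemma \ref{l:hotel}, for $S,S'\in\{Q,Q^\circ\}$ and non-empty countable sets $I,I'$, there is a bijection $S\times I\to S'\times I'$ which moves the $Q$-coordinate by at most one. We call such bijections \textbf{small}.

Elements of $A\ast Q$ are written uniquely as
\begin{equation}\label{e:form}
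q_0a_1q_1\ldots a_nq_n,
\end{equation}
where $a_i\in A$, $q_0,q_n\in Q$ and $q_i\in Q^\circ$ for $0<i<n$. We first show that only the coarse geometry of $A$ matters.

\begin{lemma}\label{l:replace}
Let $A\subseteq G-\{1\}$ and $A'\subseteq G'-\{1\}$ be symmetric, and let $\phi\colon G\to G'$ and $\psi\colon G'\to G$ be coarse homomorphisms. Suppose that $\phi(A)$ and $\psi(A')$ lie in bounded neighbourhoods of $A'$ and $A$, respectively, that $\psi\phi(a)\approx a$ on $A$, and that $\phi\psi(a')\approx a'$ on $A'$. Then $A\ast Q\simeq A'\ast Q$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is odd. Define the inverse of a triple $(m,s,n)$, where $m,n\in\B N$, to be $(n,s^{-1},m)$. By Lemma \ref{l:hotel} there are odd bijections
$$
\theta\colon Q^\circ\to\B N\times Q^\circ\times\B N,\qquad
\beta\colon\B N\times A\times\B N\to\B N\times A'\times\B N,
$$
such that $\theta$ is small and the middle coordinate of $\beta(m,a,n)$ is at a bounded distance from $\phi(a)$. Fix also a small bijection $\theta_0\colon Q\to Q\times\B N$.

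Consider an element \eqref{e:form} with $n\geqslant1$. Apply $\theta_0$ to $q_0$, its mirror image to $q_n$, and $\theta$ to the other $q_i$. Now every $a_i$ has a number on each side. Apply $\beta$ to these triples, and absorb the new numbers using the inverses of $\theta$, $\theta_0$ and its mirror image. Together with the identity on $Q$, this defines an odd bijection $A\ast Q\to A'\ast Q$.

Each term of the image is at a bounded distance from the corresponding $\phi(a_i)$ or $q_i$, and depends only on the terms at most two places away. This gives the splitting property. The inverse has the same description with $\psi$ in place of $\phi$. We conclude by Lemma \ref{l:extend}.
\end{proof}

The next lemma is the main combinatorial step. Let $A'\subseteq A\subseteq G-\{1\}$ be symmetric. A \textbf{word} is a non-empty finite sequence of elements of $A'$, and a \textbf{gap} is a place between two consecutive letters. Let $\CL$ be a set of words which contains all single letters and is closed under subwords and formal inverses. Suppose that $\mu\colon\CL\to A$ is an odd bijection such that
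$$
\mu(a)=a\ \text{ for }a\in A',\qquad \mu(uv)\approx\mu(u)\mu(v)\ \text{ for }uv\in\CL .
$$
A gap is \textbf{rigid} if the two letters next to it do not form a word of $\CL$. An \textbf{obstruction} is a word of length at least three which is not in $\CL$, although all its proper subwords are.

No word of $\CL$ is its own inverse, since $\mu$ is odd. It follows that no obstruction is its own inverse. Choose a \textbf{preferred direction} on each obstruction and on each two-letter word of $\CL$, compatibly with inversion. Define $\sigma\colon A\to G\ast Q$ by
\begin{equation}\label{e:sigma}
\sigma(\mu(a_1,\ldots,a_n))=a_1e_1^{\pm1}a_2\ldots e_1^{\pm1}a_n,
\end{equation}
where the signs record the preferred directions of the gaps.

\begin{lemma}\label{l:cut}
Suppose that
\begin{enumerate}
\item there is $K$ such that, in every word, each gap lies inside at most $K$ occurrences of obstructions;
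\item $\sigma$ extends to a coarse homomorphism $G\to G\ast Q$.
\end{enumerate}
Then $A\ast Q\simeq A'\ast Q$.
\end{lemma}

\begin{proof}
Consider expressions $q_0a_1q_1\ldots a_nq_n$ with $a_i\in A'$ and arbitrary $q_i\in Q$. We regard $q_1,\ldots,q_{n-1}$ as labels of the gaps of the word $(a_1,\ldots,a_n)$, and an occurrence $I$ of an obstruction as a set of gaps.

By means of $\mu$, elements of $A\ast Q$ correspond bijectively to the expressions in which every rigid gap, and at least one gap of every occurrence, has a non-trivial label. Elements of $A'\ast Q$ correspond to the expressions in which all gaps have non-trivial labels. We construct a bijection between these two sets of expressions. It changes only labels of non-rigid gaps, and it is a composition of three bijections.

\emph{Step 1.} For an occurrence $I$, let $I^\circ$ be the set of its gaps with non-trivial labels. Let $h(I)$ be the first element of $I^\circ$ in the preferred direction of $I$. At each non-rigid gap $i$ with a non-trivial label apply a small bijection
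$$
Q^\circ\to Q^\circ\times\prod_{h(I)=i}I^\circ .
$$
The sets $I^\circ$ do not change, so this step is invertible. Its outputs are all pairs consisting of a choice of a gap $c_I\in I$ for every $I$, and a labelling of the non-rigid gaps which is non-trivial at the chosen ones.

\emph{Step 2.} At each gap chosen by at least one occurrence apply a small bijection $Q^\circ\to Q$. The outputs are all pairs consisting of choices $c_I\in I$ and an arbitrary labelling of the non-rigid gaps by $Q$.

\emph{Step 3.} Let $h'(I)$ be the first gap of $I$ in its preferred direction. At each non-rigid gap $i$ apply a small bijection
$$
Q\times\prod_{h'(I)=i}I\to Q^\circ .
$$
When there is no $I$ with $h'(I)=i$, we require that $1$ is sent to $e_1$.

To make these steps precise, fix the small bijections once for each cardinality of the finite product. At a gap, read the expression in the preferred direction of that gap, which may invert the label, and number the finite product lexicographically in that direction. The composition is then an odd bijection $f\colon A\ast Q\to A'\ast Q$. It moves every label by at most three.

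Split an expression at a gap. By (1) this removes at most $K$ occurrences. In each step, and in the inverse of each step, removing one occurrence or changing one label or choice affects boundedly many labels and choices of the output. Indeed, a label is relevant to at most $K$ occurrences. Each affected occurrence alters the rule at no more than two gaps, namely the old and the new $h(I)$, $c_I$ or $h'(I)$. The rule at one gap produces one label and at most $K$ choices.

Thus processing the two halves separately changes boundedly many labels, each by a bounded amount. So $f$ has the splitting property. For $f^{-1}$ we also have to apply $\mu$ to the maximal subwords whose gaps have trivial labels. Cut both expressions at the splitting gap and at the boundedly many gaps where they differ. Since $\mu(uv)\approx\mu(u)\mu(v)$, we see that $f^{-1}$ has the splitting property too.

Finally, $f|_A=\sigma$, the map $f^{-1}$ is the identity on $A'$, and both maps are the identity on $Q$. We conclude by Lemma \ref{l:extend}.
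\end{proof}

\begin{corollary}\label{c:free}
Let $P=P_1\ast\ldots\ast P_m$, $m\geqslant1$, be a free product of non-trivial normed groups and let $F$ be a free group of finite rank. Then
$$
P\ast F\ast Q\simeq\Big(\bigcup_iP_i-\{1\}\Big)\ast Q\simeq P\ast Q .
$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:cut} to $A=P\ast F-\{1\}$. Let $A'$ consist of the non-trivial elements of the $P_i$ and of the basis elements of $F$ with their inverses, and let $\CL$ be the set of reduced words. There are no obstructions. The map $\sigma$ is a coarse homomorphism by the cancellation argument of Lemma \ref{l:extend}. Thus $P\ast F\ast Q\simeq A'\ast Q$.

Lemma \ref{l:replace}, applied to the retraction $P\ast F\to P$ and to the inclusion, removes the basis of $F$ from $A'$. The second equivalence is the case of trivial $F$.
\end{proof}

\section{Markers}\label{s:markers}

Throughout this section $G$ is a torsion-free normed group acting by isometries on a geodesic hyperbolic space $X$, with two independent loxodromic elements. Fix a base point $o$ and $\delta\geqslant1$ such that Gromov products satisfy
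$$
(x|z)_p\geqslant\min\{(x|y)_p,(y|z)_p\}-\delta .
$$
Fix $r\geqslant10\delta$ and a number $D$ exceeding a sufficiently large absolute multiple of $r$. The constants implicit in $O(r)$ are absolute.

A pair of points $w=(w^-,w^+)$ is \textbf{aperiodic} if $d(w^-,w^+)\geqslant D$ and no non-trivial element of $G$ moves both points by at most $D$. Its reverse is $\bar w=(w^+,w^-)$. Fix aperiodic pairs $w_1,\ldots,w_N$, none of which is a translate of another one or of its reverse. The \textbf{markers of type} $j$ are the pairs $gw_j$, which have \textbf{sign} $+$, and the pairs $g\bar w_j$, which have sign $-$.

Distinct markers $v,w$ of the same type satisfy
\begin{equation}\label{e:sep}
\max\{d(v^-,w^-),d(v^+,w^+)\}>D/2 .
\end{equation}
Otherwise $v=gw$ or $v=g\bar w$ with $g\neq1$, and $g$ or $g^2$ would move both ends of $w$ by at most $D$. For the same reason $G$ acts freely on markers and $\bar w\notin Gw$. If $w=gw_j$ or $w=g\bar w_j$, we put $\hat w=g$.

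Define
$$
V_w(s)=\{y\in X~|~(w^-|y)_{w^+}\leqslant s\},\qquad V_w=V_w(2r).
$$
The sets $V_w$ and $V_{\bar w}$ are disjoint and miss the midpoint of $[w^-,w^+]$. A pair $(x,y)$ \textbf{passes} $w$ if $x\in V_{\bar w}$ and $y\in V_w$. In this case hyperbolicity gives
\begin{equation}\label{e:pass}
(x|y)_{w^-}\leqslant3r,\qquad (x|y)_{w^+}\leqslant3r,
\end{equation}
and $w^-,w^+$ lie within $O(r)$ of a geodesic $[x,y]$, in this order. When $x$ is understood, we call $t(w)=d(x,w^+)$ the \textbf{position} of $w$. By \eqref{e:sep}, positions of distinct markers of the same type passed by $(x,y)$ differ by at least $D/3$. So a bounded range of positions contains boundedly many of the markers passed by $(x,y)$.

We say that $v$ \textbf{follows} $w$ if they have the same type and some pair passes both of them with $t(v)>t(w)$.

\begin{lemma}\label{l:saturation}
There is a $G$-equivariant family of sets $U_w$ with
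$$
V_w(r)\subseteq U_w\subseteq V_w(r+\delta)
$$
such that, if $v$ follows $w$ and $V_v$ meets $U_w$, then $V_v\subsetneq U_w$.
\end{lemma}

\begin{proof}
Fix $w$ and put $\ell=d(w^-,w^+)$. In this proof Gromov products are based at $w^-$. Thus $y\in V_w(s)$ if and only if $(y|w^+)\geqslant\ell-s$.

Suppose that $v$ follows $w$ and put $h(v)=d(w^-,v^+)$. Then $v^-$ lies within $O(r)$ of $[w^-,v^+]$ and $h(v)\geqslant\ell+D/4$. As in \eqref{e:pass}, we get
$$
(y|v^+)\geqslant h(v)-3r\quad\text{for }y\in V_v .
$$
Let $v'\neq v$ also follow $w$, with $h(v')\geqslant h(v)$. Then
\begin{equation}\label{e:sparse}
(v^+|v'^+)\geqslant h(v)-5r\quad\Longrightarrow\quad h(v')>h(v)+5r .
\end{equation}
Indeed, otherwise $d(v^+,v'^+)\leqslant15r$, hence $d(v^-,v'^-)=O(r)$, contrary to \eqref{e:sep}.

Call a finite set of markers following $w$ a cluster if the intersection graph of the corresponding sets $V_v$ is connected. The union of these sets is its support. We claim that if $v$ minimises $h$ on a cluster, then $(y|v^+)\geqslant h(v)-4r$ for all $y$ in the support.

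We use induction on the size of the cluster. Remove $v$ and consider one of the remaining components. Let $v'$ minimise $h$ on it, and let $y_0\in V_v$ belong to its support. By induction $(y_0|v'^+)\geqslant h(v')-4r$. Hence $(v^+|v'^+)\geqslant h(v)-5r$, and $h(v')>h(v)+5r$ by \eqref{e:sparse}. For $y$ in the support of this component, induction now gives $(y|y_0)\geqslant h(v')-4r-\delta\geqslant h(v)$. Therefore $(y|v^+)\geqslant h(v)-3r-\delta$, which proves the claim.

By the claim, any two points $y,y'$ in the support of a cluster satisfy $(y|y')>\ell$. Let $U_w$ be the union of $V_w(r)$ and of all supports which meet $V_w(r)$. Then $U_w\subseteq V_w(r+\delta)$. If $v$ follows $w$ and $V_v$ meets $U_w$, then $V_v\subseteq U_w$ by construction. The inclusion is strict because $w^+\notin V_v$.
\end{proof}

Put
$$
W(x,y)=\{w~|~x\in U_{\bar w},\ y\in U_w\},
$$
and let $W_j(x,y)$ be the subset of markers of type $j$. For $g,h\in G$ we abbreviate $W(go,ho)$ to $W(g,h)$. For markers of the same type we write $w<v$ if $U_{\bar w}\subsetneq U_{\bar v}$ and $U_v\subsetneq U_w$. This is a partial order.

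Below, \textbf{almost all} means all with a bounded number of exceptions. The bound depends only on the data fixed above.

\begin{lemma}\label{l:stable}
Let $x,y,z\in X$.
\begin{enumerate}
\item The set $W_j(x,y)$ is a finite chain, ordered by position.
\item For every $T$, almost all $w\in W(x,y)$ with $t(w)\leqslant T$ satisfy $\{y'~|~(y|y')_x\geqslant T\}\subsetneq U_w$.
\item Almost all elements of $W(x,y)$ lie in $W(x,z)\cup W(z,y)$.
\item Let $c\in W(x,y)$. For almost all $w\in W(x,y)$ we have
$$
t(w)<t(c)\iff U_c\subsetneq U_w,\qquad t(w)>t(c)\iff U_{\bar c}\subsetneq U_{\bar w}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w,v\in W_j(x,y)$ and $t(w)<t(v)$. Then $v$ follows $w$ and $y\in V_v\cap U_w$. Hence $U_v\subseteq V_v\subsetneq U_w$. The other inclusion is symmetric.

(2) Fix a type. At most one marker of this type has position in $(T-3r,T]$. Let $v$ be the last one with $t(v)\leqslant T-3r$, if there is any. If $(y|y')_x\geqslant T$, then $(y|y')_{v^+}\geqslant3r$. Since $(v^-|y)_{v^+}\leqslant r+\delta$, hyperbolicity gives $(v^-|y')_{v^+}\leqslant r+2\delta$. So $y'\in V_v$. By the proof of (1), $V_v\subsetneq U_w$ for all earlier $w$ of this type.

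(3) Put $T=(y|z)_x$. By (2), almost all $w$ with $t(w)\leqslant T$ lie in $W(x,z)$. By the same argument with $x$ and $y$ interchanged, almost all $w$ with $t(w)>T$ lie in $W(z,y)$.

(4) By \eqref{e:pass}, every $y'\in U_c$ satisfies $(y|y')_x\geqslant t(c)-4r$. So (2) gives $U_c\subsetneq U_w$ for almost all $w$ with $t(w)<t(c)$. Conversely, if $U_c\subseteq U_w$, then $(x,c^+)$ passes $w$, and therefore $t(w)\leqslant t(c)+O(r)$. The second equivalence is symmetric.
\end{proof}

By (3), moving $x$ and $y$ a bounded distance changes $W(x,y)$ by boundedly many elements.

A \textbf{piece} is a pair $(u,u')$ of markers which lie in a common set $W(x,y)$ and satisfy $U_{\bar u}\subsetneq U_{\bar u'}$ or $U_{u'}\subsetneq U_u$. By the proof of (4), the difference $t(u)-t(u')$ is then bounded above. The inverse of this piece is $(\bar u',\bar u)$, and its \textbf{value} is $\val(u,u')=\hat u^{-1}\hat u'$.

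A marker $v$ is \textbf{inside} the piece $(u,u')$ if
$$
U_{\bar u}\subsetneq U_{\bar v}\quad\text{and}\quad U_{u'}\subsetneq U_v .
$$
In this case $v\in W(x,y)$, the pairs $(u,v)$ and $(v,u')$ are pieces, and every marker inside one of them is inside $(u,u')$.

Let $\CB$ be the set of $G$-orbits of pieces. Inversion has no fixed points on $\CB$, because $G$ is torsion-free and $(u,\bar u)$ is never a piece. The map $\val\colon\CB\to G$ is odd.

For the rest of this section we make two assumptions.
\begin{enumerate}
\item[(M1)] Each of $U_{w_1}$ and $U_{\bar w_1}$ contains the intersection with $X$ of a neighbourhood of a boundary point fixed by a loxodromic element.
\item[(M2)] There is a constant $C$ such that every generator of the norm is conjugate to an element $g$ with $\#W(1,g)\leqslant C$.
\end{enumerate}

\begin{lemma}\label{l:pieces}
\begin{enumerate}
\item The set of markers inside a piece $(u,u')$ differs from $W(\hat u,\hat u')$ by boundedly many elements.
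\item There is a finite set $K\subseteq G$ such that, for every $g\in G$, some piece has its value in $KgK$.
\item There are markers $u<u'$ of type $1$ with signs $(-,+)$, and others with signs $(+,-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u,u'\in W(x,y)$. The markers inside $(u,u')$ belong to $W(u^-,u'^+)$, so almost all of them belong to $W(\hat u,\hat u')$.

For the converse we may assume $t(u)<t(u')$, as otherwise $W(\hat u,\hat u')$ has bounded size. Take points $x',y'\in[x,y]$, in this order, at a bounded distance from $\hat uo$ and $\hat u'o$. By Lemma \ref{l:stable}(2), applied at both ends of $[x',y']$, almost all elements of $W(x',y')$ lie in $W(x,y)$. Almost all of them have positions between $t(u)$ and $t(u')$. By Lemma \ref{l:stable}(4), almost all of them are inside $(u,u')$.

(2) and (3) Let $\gamma$ be a loxodromic element whose repelling point has a neighbourhood in $U_{\bar w_1}$, and let $k\in G$ move its attracting point. Put $v_1=\gamma^nw_1$, $v_2=kv_1$ and $O_i=X-U_{\bar v_i}$, so that $U_{v_i}\subsetneq O_i$. As $n$ grows, $O_1$ and $O_2$ shrink to two distinct boundary points. Fix $n$ such that every Gromov product at $o$ of two points from the same $O_i$ exceeds every product of two points from different ones.

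Let $g\in G$. Suppose that there are points $p_{ij}\in O_i\cap gO_j$ for all $i,j$. Products at $o$ give
$$
d(p_{11},p_{12})+d(p_{21},p_{22})<d(p_{11},p_{21})+d(p_{12},p_{22}),
$$
and products at $go$ give the opposite inequality. Hence $O_i\cap gO_j=\emptyset$ for some $i,j$, which implies $\bar v_i<gv_j$. This proves (2) and the first half of (3). For the second half replace $w_1$ by $\bar w_1$.
\end{proof}

Balls of radius one in $G$ are infinite, since otherwise the centre would have finite index. By Lemmas \ref{l:hotel} and \ref{l:pieces}(2), there is an odd bijection $\CB\to G-\{1\}$ at a bounded distance from $\val$. \emph{We identify $\CB$ with $G-\{1\}$ by such a bijection.} Thus $b\approx\val(b)$ for $b\in\CB$.

\begin{lemma}\label{l:paths}
Fix a type $j$. Let $f\colon\CB\to G\ast Q$ be an odd map such that
\begin{enumerate}
\item $f(u,u')\approx f(u,v)f(v,u')$ if $v$ has type $j$ and is inside $(u,u')$;
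\item $f(b)\approx b$ if no marker of type $j$ is inside $b$.
\end{enumerate}
Then $f$, extended by $f(1)=1$, is a coarse homomorphism $G\to G\ast Q$.
\end{lemma}

\begin{proof}
Let $x,y\in G$. For an interval $J$ of the chain $W_j(x,y)$, with first element $c$ and last element $c'$, put
$$
f_J(x,y)=x^{-1}\hat c\cdot f(c,c')\cdot\hat c'^{-1}y .
$$
Here $f(c,c)=1$, and we set $f_\emptyset(x,y)=x^{-1}y$. By the assumptions, adding one marker to $J$ moves $f_J(x,y)$ a bounded distance. Let $F(x,y)=f_J(x,y)$ for $J=W_j(x,y)$. The function $F$ is $G$-invariant. By Lemma \ref{l:pieces}(1), we have $f(b)\approx F(1,\val(b))$. So it suffices to show that $g\mapsto F(1,g)$ is a coarse homomorphism.

Let $x,y,z\in G$. By the definition of the order, $J_x=W_j(x,y)\cap W_j(x,z)$ is an initial interval of both chains. Put $m_x=\hat c$, where $c$ is the last element of $J_x$, or $m_x=x$ if $J_x$ is empty. Let $\alpha_x=f_{J_x}(x,y)\,y^{-1}m_x$. This element depends only on $x$ and $J_x$. Define the corresponding objects for $y$ and $z$ in the same way.

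The interval $J_x$ and the reverse of $J_y$ are disjoint. By Lemma \ref{l:stable}(3) they cover almost all of $W_j(x,y)$. Hence
$$
F(x,y)\approx\alpha_xm_x^{-1}m_y\alpha_y^{-1},
$$
and similarly for the other two sides. It follows that $F(x,y)F(y,z)\approx F(x,z)$.

If $\#W(1,g)$ is bounded, then $F(1,g)\approx g$. So (M2) gives boundedness on generators.
\end{proof}

Let $\CB_j\subseteq\CB$ consist of the pieces with no marker of type at most $j$ inside. Thus $\CB_0=G-\{1\}$.

\begin{proposition}\label{p:tower}
$G\ast Q\simeq\CB_N\ast Q$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:cut} to $A=\CB_{j-1}$ and $A'=\CB_j$, for $j=1,\ldots,N$.

Let $(c_0,c_n)\in\CB_{j-1}$ and let $c_1<\ldots<c_{n-1}$ be the markers of type $j$ inside it. Associate to this piece the word
$$
\big((c_0,c_1),\ldots,(c_{n-1},c_n)\big).
$$
For $k<l$ the pair $(c_k,c_l)$ is a piece in $\CB_{j-1}$, and the markers of type $j$ inside it are exactly $c_{k+1},\ldots,c_{l-1}$. So the letters belong to $\CB_j$, and the set $\CL$ of these words is closed under subwords. It is also closed under inverses. Since $G$ acts freely on markers, the word determines the orbit of $(c_0,c_n)$. This defines the bijection $\mu$. Values multiply, so $\mu(uv)\approx\mu(u)\mu(v)$.

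Let the preferred direction of a gap be given by the sign of its marker. Cutting at markers of type $j$ makes sense for every piece, so formula \eqref{e:sigma} defines $\sigma$ on all of $\CB$. By Lemma \ref{l:paths} it is a coarse homomorphism.

It remains to bound the number of occurrences of obstructions through a gap. We may consider a word without rigid gaps. It lifts to markers $c_0,\ldots,c_n$ such that each $c_i$ with $0<i<n$ has type $j$ and is inside $(c_{i-1},c_{i+1})$. Hence $c_1<\ldots<c_{n-1}$. Fix the gap corresponding to $c_i$. At most one occurrence starts at $c_0$ and at most one ends at $c_n$. Consider any other occurrence through this gap, running from $c_k$ to $c_l$, where $0<k<i<l<n$.

The pair $(c_k,c_l)$ is a piece. By Lemma \ref{l:stable}(1), an additional marker of type $j$ inside it would be inside one of the letters, which is impossible. Since the subword is not in $\CL$, some marker $v$ of smaller type must be inside $(c_k,c_l)$. By minimality, $v$ is not inside the piece given by any proper subword.

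Therefore $v$ determines the occurrence. Namely, among $1,\ldots,n-1$, the index $k$ is the largest one with $U_{\bar c_k}\subsetneq U_{\bar v}$, and $l$ is the smallest one with $U_{c_l}\subsetneq U_v$. In particular, neither $U_{\bar c_i}\subsetneq U_{\bar v}$ nor $U_{c_i}\subsetneq U_v$ holds. Both $v$ and $c_i$ lie in $W(c_1^-,c_{n-1}^+)$, so by Lemma \ref{l:stable}(4) there are boundedly many such $v$.
\end{proof}

Now we find the factor $Q$ inside $G$ itself.

\begin{proposition}\label{p:absorb}
If $N=1$ and $\CB_1$ is infinite, then $G\simeq G\ast Q$.
\end{proposition}

\begin{proof}
When $N=1$, the pieces are exactly the pairs $u<u'$. Consider the directed graph with vertices $+$ and $-$ and edge set $\CB_1$, in which $(u,u')$ goes from the sign of $u$ to the sign of $u'$. The group $G$ acts simply transitively on markers of each sign, and intervals of the order $<$ are finite chains. Hence cutting at all markers identifies $\CB$ with the set of \emph{all} non-empty directed paths in this graph.

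By Lemma \ref{l:pieces}(3) there are an edge $e_1$ from $+$ to $-$ and an edge $e_2$ from $-$ to $+$. Inversion reverses both the order of markers and their signs, so $e_i^{-1}$ is another edge parallel to $e_i$. The paths in the four edges $e_1^{\pm1},e_2^{\pm1}$ are therefore exactly the normal forms of elements of $Q$.

Let $B$ be the set of the remaining edges. Every path is uniquely of the form
\begin{equation}\label{e:path}
q_0b_1q_1\ldots b_nq_n,\qquad b_i\in B,\ q_i\in Q .
\end{equation}
The only restriction is that the ends of each $q_i$ fit its neighbours. Let $Q_{\alpha,\beta}\subseteq Q$ be the set of normal forms going from the sign $\alpha$ to the sign $\beta$, including $1$ if $\alpha=\beta$. Every element of $Q$ is within a bounded distance of infinitely many elements of $Q_{\alpha,\beta}$. Moreover, $Q_{\alpha,\beta}^{-1}=Q_{-\beta,-\alpha}$, and the two sets which are their own inverses do not contain $1$. By Lemma \ref{l:hotel} there are bijections $Q_{\alpha,\beta}\to Q^\circ$ of bounded displacement, compatible with inversion. Similarly, we choose bijections of bounded displacement from the sets of possible $q_0$ onto $Q$, and use their mirror images for $q_n$.

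Apply these bijections to \eqref{e:path} if $n\geqslant1$, and send a path with $n=0$ to the corresponding element of $Q^\circ$. Together with $f(1)=1$, this gives an odd bijection $f\colon G\to B\ast Q$. By Lemma \ref{l:paths} it is a coarse homomorphism to $G\ast Q$.

Let $\lambda\colon Q\to G$ send a normal form to the product of the values of its edges. By the cancellation argument of Lemma \ref{l:extend}, it is a coarse homomorphism. The element of $G$ identified with \eqref{e:path} is at a bounded distance from
$$
\lambda(q_0)\val(b_1)\lambda(q_1)\ldots\val(b_n)\lambda(q_n).
$$
Splitting an element of $B\ast Q$ changes this product only at one $\lambda(q_i)$, by a bounded amount. So $f^{-1}$ has the splitting property. It is close to the inclusion on $B$ and to $\lambda$ on $Q$, so by Lemma \ref{l:extend} it extends to a coarse homomorphism. Thus $G\simeq B\ast Q$.

The set $B$ is non-empty and differs from $\CB_1$ by four elements. Lemma \ref{l:replace} and Proposition \ref{p:tower} give $B\ast Q\simeq\CB_1\ast Q\simeq G\ast Q$.
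\end{proof}

\section{Proof of the main theorems}

In this section we prove the following two results, which generalise Theorems \ref{t:main} and \ref{t:aut}.

\begin{theorem}\label{t:main2}
Let $G$ be a finitely generated, torsion-free, non-cyclic group which is hyperbolic relative to non-trivial proper subgroups $P_1,\ldots,P_k$, $k\geqslant0$. Give each $P_i$ any conjugation-invariant word norm. Norm $G$ by the conjugates of a finite generating set and of the generators of the $P_i$. Then
$$
G\simeq P_1\ast\ldots\ast P_k\ast F_2 .
$$
In particular, this holds when all groups carry bi-invariant word norms.
\end{theorem}

\begin{theorem}\label{t:absorb}
Let $G$ be a torsion-free normed group with a non-elementary acylindrical action on a geodesic hyperbolic space $X$. Suppose that there is a constant $C$ such that every generator of the norm moves some point of $X$ by at most $C$. Then
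$$
G\simeq G\ast Q\simeq G\ast F_2 .
$$
\end{theorem}

We begin with the second theorem, which needs one type of markers. The proof of Theorem \ref{t:main2} is preceded by three lemmata. In Lemma \ref{l:choice} we choose the markers, and in Lemmas \ref{l:atoms} and \ref{l:retraction} we compare $\CB_N$ with the peripheral subgroups.

\begin{proof}[Proof of Theorem \ref{t:absorb}]
Let $\gamma_1,\gamma_2$ be independent loxodromic elements. Consider the pairs $w=(\gamma_1^no,\gamma_2^no)$, which lie on a fixed quasi-geodesic line. Choose $r\geqslant10\delta$ such that, for all large $n$, the sets $V_{\bar w}(r)$ and $V_w(r)$ contain neighbourhoods of the attracting points of $\gamma_1$ and $\gamma_2$. This gives (M1).

The element $\gamma_1$ moves the points of the geodesics $[o,\gamma_1^io]$ a uniformly bounded distance. Choose $D$ exceeding this bound by a large multiple of $r$.

For large $n$ the pair $w$ is aperiodic. Indeed, an element moving both its ends by at most $D$ moves all points $\gamma_1^io$ and $\gamma_2^io$, $0\leqslant i\leqslant n$, a distance bounded independently of $n$. By acylindricity such elements lie in a fixed finite set. An element which does so for infinitely many $n$ fixes the attracting points of $\gamma_1$ and $\gamma_2$. The stabilisers of these points are virtually cyclic \cite{osin16} and $G$ is torsion-free, so this element is trivial. Fix such a pair as $w_1$ and let $N=1$.

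To check (M2), let $s$ be a generator and $d(x,sx)\leqslant C$. If $W(o,x)$ is empty, put $h=1$. Otherwise let $v$ be its last element and put $h=\hat v$. The chain $W(v^-,x)$ contains $v$. It has no larger element, since that would belong to $W(o,x)$, and its smaller elements belong to $W(v^-,v^+)$. So in both cases $\#W(ho,x)$ is bounded. Lemma \ref{l:stable}(3), applied to the points $ho,x,sx,sho$, shows that $\#W(1,h^{-1}sh)$ is bounded.

By the choice of $D$, the sets $W(1,\gamma_1^i)$ are empty. By Lemma \ref{l:pieces} there are infinitely many elements of $\CB$ with a bounded number of markers inside. Hence $\CB_1$ is infinite, and Proposition \ref{p:absorb} gives $G\simeq G\ast Q$.

In particular $F_2\simeq F_2\ast Q$. Using Corollary \ref{c:free}, we obtain
$$
G\simeq G\ast Q\simeq G\ast F_2\ast Q\simeq G\ast F_2 .\qedhere
$$
\end{proof}

Now let $G$ be as in Theorem \ref{t:main2}. Let $X$ be its cusped space \cite{gm}, obtained from a Cayley graph by attaching combinatorial horoballs along the cosets of the $P_i$. It is a locally finite hyperbolic graph. Let $o$ be the identity vertex. If $k=0$, then $X$ is the Cayley graph.

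Every $g\neq1$ lies in a unique maximal elementary subgroup $E(g)$. This subgroup is self-normalising, and it is either a conjugate of some $P_i$ or an infinite cyclic loxodromic subgroup \cite{osin06a,osin06b}. Fix $r$ and $D$ as in Section \ref{s:markers}, with $D$ so large that some loxodromic element moves $o$ by at most $D$.

Let $\mathcal E$ consist of the conjugates of the $P_i$ and of the groups $E(g)$, where $g$ is loxodromic and moves some point by at most $D$. Such a point is within a bounded distance of the Cayley graph, as otherwise $g$ would preserve a horoball. So $\mathcal E$ consists of finitely many conjugacy classes. Let $P_1,\ldots,P_m$ represent them. Then $m>k$ and $P_{k+1},\ldots,P_m$ are infinite cyclic. We give these groups the standard norm and put $P=P_1\ast\ldots\ast P_m$.

By \cite[Corollary 1.7]{osin06b}, the group $G$ is hyperbolic relative to $P_1,\ldots,P_m$. We use this in the following form \cite{osin06a}. Let $S$ be a finite generating set of $G$, and let the \textbf{relative length} on $P\ast F(S)$ be the word length with respect to $S\cup\bigcup_iP_i$. There are a finite set of relators and a constant $C$ such that an element of relative length $n$ in the kernel of $P\ast F(S)\to G$ is a product of at most $Cn$ conjugates of relators.

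\begin{lemma}\label{l:choice}
There are markers in $X$ which satisfy (M1) and (M2), all have the same length, and have the following properties for every $L$.
\begin{enumerate}
\item There is a finite set $K\subseteq G$ as follows. If a geodesic has its ends within $L$ of $go$ and $g'o$, and no marker lies on it, then $g^{-1}g'\in KP_iK$ for some $i\leqslant m$.
\item Let $h\in P_i$. Then $W(1,h)=\emptyset$. If $x$ and $y$ are within $L$ of $o$ and $ho$, then every marker in $W(x,y)$ is within a distance of $\{o,ho\}$ bounded in terms of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H\in\mathcal E$ choose, equivariantly, a bounded neighbourhood $Y_H$ of the horoball of $H$, or of an $H$-orbit if $H$ is loxodromic. We require that $o\in Y_{P_i}$, and that $Y_H$ contains every point moved at most $D$ by a non-trivial element of $H$. This is possible because there are finitely many orbits of pairs $(x,g)$ with $x$ a vertex near the Cayley graph and $d(x,gx)$ bounded.

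We use three standard properties of these sets. They are uniformly quasi-convex. For each $s$, the $s$-neighbourhoods of distinct sets $Y_H$ have intersections of uniformly bounded diameter. The points of $Go$ in the $s$-neighbourhood of $Y_H$ form finitely many $H$-orbits.

Let $Y'_H$ be the neighbourhood of $Y_H$ whose radius exceeds the quasi-convexity constant by a large multiple of $r$. Let $R\geqslant D$ be a large integer. As markers we take all pairs of vertices at distance $R$ which are not contained in a single $Y'_H$. They are aperiodic by the choice of $Y_H$. They lie within $R$ of the Cayley graph, so they form finitely many orbits.

A marker passed by $(x,y)$ has both ends within $O(r)$ of $[x,y]$. Together with the choice of $Y'_H$, this gives (2), and (2) gives (M2).

Suppose that no marker lies on a geodesic of length at least $R+2$. Each subsegment of length $R$ joining two vertices has its ends in some $Y'_H$. So it lies in a neighbourhood of $Y_H$ whose radius does not depend on $R$. For large $R$, bounded intersection forces consecutive subsegments to give the same $H$. Thus the whole geodesic lies in a bounded neighbourhood of one $Y_H$, and the third property above gives (1). For shorter geodesics, (1) follows from local finiteness.

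For the same reason, some marker lies on a bi-infinite geodesic which joins fixed points of two distinct loxodromic members of $\mathcal E$. Taking it as $w_1$, we obtain (M1).
\end{proof}

\begin{lemma}\label{l:atoms}
The sets $\CB_N$ and $\bigcup_{i\leqslant m}P_i$ are at finite Hausdorff distance with respect to the norm of $G$.
\end{lemma}

\begin{proof}
Let $(u,u')\in\CB_N$ and $u,u'\in W(x,y)$. Let $v$ be a marker lying on $[x,y]$ and directed towards $y$. If $t(u')-t(v)$ is large, then \eqref{e:pass} and hyperbolicity give $U_{u'}\subsetneq V_v(r)\subseteq U_v$. Symmetrically, if $t(v)-t(u)$ is large, then $U_{\bar u}\subsetneq U_{\bar v}$. Since no marker is inside $(u,u')$, no marker lies on the part of $[x,y]$ between $u$ and $u'$, except near its ends. By Lemma \ref{l:choice}(1), we have $\val(u,u')\in KP_iK$ for a fixed finite set $K$.

Conversely, let $h\in P_i$. By Lemma \ref{l:pieces}(2) there is a piece $(u,u')$ with $u$ at a bounded distance from $o$ and $u'$ at a bounded distance from $ho$. Cut it at the markers of type $1$ inside it, cut the resulting pieces at the markers of type $2$ inside them, and so on. We obtain a sequence of pieces from $\CB_N$ leading from $u$ to $u'$. By Lemma \ref{l:choice}(2), each of their markers is near $o$ or near $ho$. So one of these pieces starts near $o$ and ends near $ho$. Its value lies in $K'hK'$ for a fixed finite set $K'$.
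\end{proof}

\begin{lemma}\label{l:retraction}
There is a coarse homomorphism $\phi\colon G\to P$ which is the identity on each $P_i$.
\end{lemma}

\begin{proof}
Say that two distinct markers conflict if they violate \eqref{e:sep}. The conflict graph has bounded degree, and conflicting markers have different types. For $x,y\in G$ define $C(x,y)\subseteq W(x,y)$ by going through the types in increasing order and keeping every marker which does not conflict with a marker already kept.

Positions of distinct kept markers differ by at least $D/3$. So they are linearly ordered, say $c_1,\ldots,c_n$, and the order is reversed when $x$ and $y$ are interchanged. Consider the path with vertices $x,\hat c_1,\ldots,\hat c_n,y$. Every marker lying on $[xo,yo]$ and directed towards $yo$ belongs to $W(x,y)$, so it is kept or conflicts with a kept marker. By Lemma \ref{l:choice}(1), all steps of the path lie in $\bigcup_iKP_iK$ for a fixed finite set $K$.

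Choose an odd set-theoretic section $G\to P\ast F(S)$ which minimises relative length and is the identity on each $P_i$. Let $\Phi(x,y)$ be the product of the lifts of the steps. These lifts have bounded relative length.

Let $x,y,z\in G$ and $T=(yo|zo)_{xo}$. By Lemma \ref{l:stable}(2), the sets $W(x,y)$ and $W(x,z)$ differ in boundedly many markers of position at most $T$. Whether a marker is kept depends only on the markers present within distance $N$ of it in the conflict graph. Hence the same is true of $C(x,y)$ and $C(x,z)$. The same argument applies at $y$ and at $z$.

So the triangle formed by the three paths consists of common subpaths, boundedly many bigons and one central triangle, and the total number of steps in the bigons and the central triangle is bounded. Each of these polygons lifts to an element of bounded relative length in the kernel of $P\ast F(S)\to G$. Such an element has bounded norm. Therefore $\Phi(x,y)\Phi(y,z)\approx\Phi(x,z)$.

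Let $\phi(g)$ be the image of $\Phi(1,g)$ under the retraction onto $P$. For $h\in P_i$ we have $W(1,h)=\emptyset$, so $\phi(h)=h$. In particular, $\phi$ is bounded on generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
The action of $G$ on its Cayley graph relative to $P_1,\ldots,P_k$ is acylindrical and non-elementary \cite{osin16}. Every generator of the norm moves some vertex of this graph a bounded distance. By Theorem \ref{t:absorb}, $G\simeq G\ast Q$.

By Lemmas \ref{l:atoms} and \ref{l:retraction}, we may apply Lemma \ref{l:replace} to $\phi$ and the natural homomorphism $\psi\colon P\to G$. Together with Proposition \ref{p:tower} and Corollary \ref{c:free}, this gives
$$
G\simeq G\ast Q\simeq\CB_N\ast Q\simeq\Big(\bigcup_{i\leqslant m}P_i-\{1\}\Big)\ast Q\simeq P_1\ast\ldots\ast P_k\ast F_{m-k}\ast Q .
$$
Since $m>k$, Corollary \ref{c:free} and Theorem \ref{t:absorb} give
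$$
F_{m-k}\ast Q\simeq\B Z\ast Q\simeq F_2\ast Q\simeq F_2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:main2} with $k=0$, each of these groups is coarsely isomorphic to $F_2$. If $\OP{Inn}(G)$ has finite index in $\OP{Aut}(G)$, then the $\OP{Aut}$-invariant and bi-invariant word norms are bi-Lipschitz equivalent \cite[Section 1]{mar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aut}]
The group $G$ has trivial centre, and $\OP{Aut}(G)$ is acylindrically hyperbolic. This is proved in \cite{gen24} for these Artin groups and in \cite{gen19,gh} for hyperbolic groups. Fix a non-elementary acylindrical action of $\OP{Aut}(G)$ on a hyperbolic space. The infinite normal subgroup $G=\OP{Inn}(G)$ acts non-elementarily \cite[Lemma 7.1]{osin16}. The generators of the $\OP{Aut}$-invariant norm form finitely many conjugacy classes of $\OP{Aut}(G)$. So each of them moves some point a uniformly bounded distance, and Theorem \ref{t:absorb} applies.
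\end{proof}

For non-abelian right angled Artin groups we obtain the following strengthening of the unboundedness theorem of \cite{mar}.

\begin{corollary}
Let $G$ be a non-abelian right angled Artin group with the $\OP{Aut}$-invariant word norm. Let $\Gamma$ be a torsion-free hyperbolic group with the bi-invariant word norm. There are coarse homomorphisms $\Gamma\to G\to\Gamma$ whose composition is the identity. In particular, $\Gamma$ embeds quasi-isometrically in $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main} it suffices to treat $\Gamma=F_2$. Decompose the defining graph as a join, so that $G=G_1\times G_2$ with $G_1$ neither cyclic nor a direct product. Automorphisms of $G_1$ extend to $G$, so the inclusion is Lipschitz for the $\OP{Aut}$-invariant norms. No vertex of $G_1$ is central, so the vertices of $G_1$ form a lower cone in the sense of \cite[Section 3]{mar}. It is shown there that the projection $G\to G_1$ is then Lipschitz too. Now use $G_1\simeq G_1\ast F_2$ and the retraction onto $F_2$.
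\end{proof}

\section{Problems}

We used the absence of torsion to make the action on markers free and to choose preferred directions.

\begin{problem}
Is $C_2\ast C_2\ast C_2$, with the bi-invariant word norm, coarsely isomorphic to $F_2$? How many coarse isomorphism classes of hyperbolic right angled Coxeter groups are there?
\end{problem}

For hyperbolic groups with infinite outer automorphism group, Theorem \ref{t:aut} splits off a free factor but does not identify the $\OP{Aut}$-invariant norm.

\begin{problem}
Are non-abelian free groups with the primitive norm, and hyperbolic surface groups with the simple loops norm, coarsely isomorphic to $F_2$ with the bi-invariant word norm?
\end{problem}

By Theorem \ref{t:main2}, every non-abelian toral relatively hyperbolic group with the bi-invariant word norm is coarsely isomorphic to a group $\B Z^{n_1}\ast\ldots\ast\B Z^{n_k}\ast F_2$ with $n_i\geqslant2$.

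\begin{problem}
Are the numbers $n_1,\ldots,n_k$ invariants of coarse isomorphism? More generally, classify right angled Artin groups with invariant word norms up to coarse isomorphism.
\end{problem}

\end{document}
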